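# Bound String Clouds in AdS: Horizonless Solutions and a Cardy–Verlinde Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform density of heavy quarks on $S^{n-1}$ is usually modelled by radial strings, which need a horizon to end on. We keep the action and the quark density, let the strings join quarks to antiquarks, and solve the backreacted problem for $n\ge4$. We find exact horizonless solutions, including smooth ones, for every mass below that of the extremal string cloud black hole. We also prove that horizonless solutions exist at a prescribed quark–antiquark distance. Their free energy crosses that of the black holes at an explicit Hawking–Page temperature. In five dimensions, the small black hole is never the equilibrium state if the distance is at most $1.9$ radians. Finally, we extend the Cardy–Verlinde formula to an entropy inequality for spherically symmetric states with arbitrarily moving strings. It holds for all such states if and only if the distance is at least the probe screening angle.

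## 1 Introduction

In the AdS/CFT correspondence [1], the confined and deconfined phases of a gauge theory on a sphere are described by thermal AdS and by an AdS black hole. The Hawking–Page transition separates them [2]. The entropy of the deconfined phase obeys the Cardy–Verlinde formula [3].

A heavy quark is the endpoint of a string, so a finite density of quarks is a string cloud [4]. Black holes with radial clouds were studied in [5–8]. Pokhrel and Dey [9] treated the charged case in every dimension. They found small, medium and large black holes, and a Cardy–Verlinde formula with an extra string term. No horizonless state appears in their analysis, so the low temperature phase is the small black hole. They argued from a probe string that this phase nevertheless contains bound pairs.

In these works and in later ones [10], the strings that gravitate are radial and the bound strings are probes. Regular cores have been obtained by modifying the source [11], and a soliton with a contractible circle has been considered for a planar boundary [12]. Alencar and Costa Filho [13] showed that the condition $T^t{}_t=T^r{}_r$ forces free strings to be radial. A bound cloud therefore needs two independent metric functions.

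Here we let the bound strings gravitate. To our knowledge the following results are new.

1. Every nondecreasing radial energy profile that creates no additional horizon is produced by a positive distribution of static strings. This gives exact solitons precisely for the masses at which the metric of [9] has a naked singularity.
2. Solitons also exist with all pairs at a prescribed distance. For any density, this holds on an interval of distances, which approaches $(0,\pi)$ at low density.
3. The solitons have lower free energy than all the black holes of [9] below an explicit temperature.
4. The Cardy–Verlinde formula of [9] is the equality case of an entropy inequality, whose range of validity we determine exactly.

Section 2 constructs the solutions and section 3 gives their thermodynamical quantities. Section 4 compares the phases. Section 5 treats the quark–antiquark distance, and section 6 the Cardy–Verlinde formula. Section 7 is a summary.

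## 2 Static Solutions

### 2.1 Action

Let $d=n-1\ge3$, set the AdS radius to one, and write $\omega$ for the volume of the unit $S^d$. The action is that of [9]:

$$I=\frac1{16\pi G}\int d^{n+1}x\sqrt{-g}\,\big[R+d(d+1)-F^2\big]-\mathcal T\sum_i{\rm Area}_i .\tag{1}$$

The density $a$ is the tension $\mathcal T$ times the number of string endpoints per unit solid angle. We put $\alpha=16\pi Ga/d>0$.

The endpoints come in quark–antiquark pairs, distributed invariantly under $SO(d+1)$. Classical strings do not reconnect, so the pairing is part of the boundary data. A pair is either joined by one string or attached to the horizon by two. The black holes of [9] are thus solutions for every pairing.

### 2.2 Equation of Motion

We write

$$ds^2=-h^2V\,dt^2+\frac{dr^2}{V}+r^2d\Omega_d^2,\qquad U=r^{d-1}V,\quad w=r\sqrt V,\quad x=hw,\tag{2}$$

with $h(\infty)=1$. Maxwell's equation gives $F_{rt}=\sqrt{d(d-1)/2}\;hq/r^d$.

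A static string has energy $\mathcal T\int h\sqrt{dr^2+w^2d\Omega^2}$, and it extremises this integral. If $\chi$ is its angle to the radial direction, then

$$L=x\sin\chi\tag{3}$$

is constant along it. Radial strings have $L=0$. The others turn around where $x=L$.

Let $\nu(dL)$ be the distribution of $L$ over the endpoints, normalised to total weight $\alpha$. A string crossing a thin shell has a length equal to $1/\cos\chi$ times the thickness of the shell, and its tension points along itself. Averaging over rotations gives the energy density and the pressures

$$\varepsilon=\frac{d\,\sigma}{16\pi Gr^d},\qquad p_r=-\frac{d\,P}{16\pi Gr^d},\qquad p_\perp=-\frac{\sigma-P}{16\pi Gr^d},$$

where

$$\sigma=\int_{L<x}\frac{\nu(dL)}{\sqrt{1-L^2/x^2}},\qquad P=\int_{L<x}\sqrt{1-L^2/x^2}\;\nu(dL).\tag{4}$$

The $tt$ and $rr$ Einstein equations are

$$U'=B-\sigma,\qquad 2U\,\frac{h'}{h}=\sigma-P,\tag{5}$$

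with

$$B=(d+1)r^d+(d-1)r^{d-2}-(d-1)q^2r^{-d}.$$

Equation (4) implies $(xP)'=\sigma x'$, which is the conservation law of the stress tensor. The angular Einstein equation then follows from the Bianchi identity. The mass parameter $m$ is defined by

$$U=r^{d+1}+r^{d-1}-\alpha r-m+o(1),\qquad r\to\infty .$$

### 2.3 Radial Strings

For radial strings $\sigma=P=\alpha$ and $h=1$. We mark this solution, which is the one in [9], with a star:

$$U_*=r^{d+1}+r^{d-1}+q^2r^{1-d}-\alpha r-m_* .\tag{6}$$

Its outer horizon $r_+$ satisfies $U_*(r_+)=0$ and $U_*'(r_+)\ge0$. Differentiation gives

$$(r^dV_*')'=2(d+1)r^d+(d-2)\alpha+2(d-1)^2q^2r^{-d}>0.\tag{7}$$

Hence $V_*$ and $w_*$ increase strictly outside the horizon.

The smallest black hole mass belongs to the neutral extremal solution:

$$m_0=\min_{r>0}\big(r^{d+1}+r^{d-1}-\alpha r\big)<0.\tag{8}$$

The minimum is attained at a radius $r_{\rm vac}$. We define $r_{\min}=-m_0/\alpha$, so that $0<r_{\min}<r_{\rm vac}$. For $m_*<m_0$ the metric (6) has a naked singularity.

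### 2.4 Solution with Bound Strings

Let a part $b$ of the total weight $\alpha$ be bound. The region inside the bound strings is a core of one of two kinds.

- **Soliton core.** This is pure AdS, with $b=\alpha$, $q=0$, $r_+=0$ and $U_c=r^{d+1}+r^{d-1}$.
- **Black hole core.** Here $0<b\le\alpha$ and $U_c=U_*+b(r-r_+)$. This is the radial solution of weight $\alpha-b$ with the same $r_+$ and $q$.

In both cases $U_c'=B-(\alpha-b)$, and $r^{3-d}U_c$ is strictly increasing for $r>r_+$.

Instead of choosing $\nu$, we choose $\sigma$. Let $\sigma(r)$ be nondecreasing, equal to $\alpha-b$ up to some radius $r_1>r_+$, and equal to $\alpha$ at large $r$. The first equation in (5) gives

$$U(r)=U_c(r)-\int (r-s)_+\,d\sigma(s),\tag{9}$$

where $(y)_+=\max(y,0)$. We assume that $U>0$ for $r>r_+$. With $r_b=b^{-1}\int s\,d\sigma(s)$, the mass is

$$m=-\alpha r_b\quad\text{(soliton)},\qquad m=m_*-b(r_b-r_+)\quad\text{(black hole)}.\tag{10}$$

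In terms of $x$ and $\Pi=xP$, the remaining equations are linear:

$$2Ux'=\Big[B-\frac{(d-3)U}{r}\Big]x-\Pi,\qquad \Pi'=\sigma x'.\tag{11}$$

They have a global solution that starts from $x=w$ and $\Pi=(\alpha-b)x$ in the core.

We must check that $x$ increases. Put $\Gamma=2Ux'/x=B-P-(d-3)U/r$. Then (5) and (11) give

$$r\Gamma'+\frac{r(\sigma-P)}{2U}\,\Gamma=3(d+1)r^d+(d-1)r^{d-2}+(d-1)(2d-3)\frac{q^2}{r^d}+(d-3)\Big(\sigma+\frac Ur\Big).\tag{12}$$

The right side is positive, and $\Gamma>0$ in the core. So $\Gamma$ stays positive and $x$ is strictly increasing.

Equation (11) also gives $x(\sigma-P)=\int^r x\,d\sigma$, which is nonnegative and bounded. It follows that $h=x/w$ is nondecreasing and that $h'/h=O(r^{-d-3})$. We rescale $x$ and $\Pi$ so that $h(\infty)=1$.

It remains to find the strings. This is an Abel inversion, like Eddington's for a star cluster [14]. For $y>0$, let $\nu_y$ be the probability distribution of $L=y/\cos\gamma$, with $\gamma$ uniform on $(0,\pi/2)$. For $x>y$, substitute $s=\sin\gamma$ and put $s_1^2=1-y^2/x^2$. Then

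$$\int_{L<x}\frac{\nu_y(dL)}{\sqrt{1-L^2/x^2}}=\frac2\pi\int_0^{s_1}\frac{ds}{\sqrt{s_1^2-s^2}}=1.\tag{13}$$

For $x<y$ the integral vanishes, so $\nu_y$ produces a unit step in $\sigma$. The positive measure

$$\nu=(\alpha-b)\,\delta_0+\int\nu_{x(s)}\,d\sigma(s)\tag{14}$$

therefore reproduces the chosen profile. It reproduces $P$ as well, because $\Pi'=\sigma x'$ fixes $P$ from its value in the core. Every such profile thus gives a solution of (1), and a smooth profile gives a smooth metric.

For a single step at $r_b$ the solution is explicit. For $r\le r_b$ it is the core with constant $h=h_0$. For $r>r_b$ we have $\sigma-P=b\,x(r_b)/x$, and (5) integrates to

$$U=U_c-b(r-r_b),\qquad h=h_0\left[1+\frac b2\,w(r_b)\int_{r_b}^r\frac{ds}{s^d\,V(s)^{3/2}}\right].\tag{15}$$

The constant $h_0$ is fixed by $h(\infty)=1$. The energy density of this solution is bounded. With a black hole core, $U>0$ holds for every $r_b>r_+$.

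For a soliton core, (9) and $(r-s)_+\ge r-s$ give $U(r_{\rm vac})\le m_0-m$. So $m<m_0$ is necessary.

Conversely, if $m<m_0$, then (15) has $U\ge m_0-m>0$ for all $r\ge r_b$. Smoothing the step symmetrically over a short interval preserves both $m$ and the positivity of $U$. We have shown:

**Result 1.** *Solitons with a nondecreasing profile exist if and only if $m<m_0$. For each such mass there is the exact solution (15), and there are smooth solutions.*

As $r_b\downarrow r_{\min}$, the function $U$ develops a double zero at $r_{\rm vac}$. The integral in (15) diverges there, so $h_0\to0$, while $h\to1$ at every $r>r_{\rm vac}$. The exterior therefore tends to the extremal black hole, and the solitons continue the black hole family below its end point.

## 3 Thermodynamical Quantities

In all our solutions $h=1+O(r^{-d-2})$, so $g_{tt}$ and $g_{rr}$ define the same mass. The extensive quantities are

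$$M=\frac{d\,\omega}{16\pi G}\,m,\qquad S=\frac{\omega r_+^d}{4G},\qquad Q=\sqrt{2d(d-1)}\;\frac{\omega q}{8\pi G}.\tag{16}$$

The temperature and potential of a black hole are

$$T=\frac{h(r_+)V'(r_+)}{4\pi},\qquad \Phi=\sqrt{\frac{d(d-1)}2}\;q\int_{r_+}^\infty\frac{h\,dr}{r^d}.$$

A soliton has $S=Q=0$. Like thermal AdS, it can be given any temperature and any constant potential.

The Hamiltonian form of the Euclidean action of a static solution [15] gives the free energy $F=M-TS-\Phi Q$. The divergent self-energy of the strings and the reference energy used in [9] depend only on $a$. They cancel when solutions with the same density are compared.

In units of $d\omega/16\pi G$, a soliton has free energy $-\alpha r_b$. The free energies of the radial black holes are the stationary values of the Landau function of [9],

$$\mathcal G(r)=r^{d+1}+\kappa r^{d-1}-\alpha r-\frac{4\pi T}{d}\,r^d,\qquad \kappa=1-\frac{2(d-1)}{d}\,\Phi^2.\tag{17}$$

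Since $\mathcal G'(0)<0$, the lowest of these values is the minimum of $\mathcal G$ over $r>0$.

## 4 Phases

A soliton and a radial black hole fill in the same boundary data, so their free energies can be compared. The soliton is lower than every radial black hole exactly when $\mathcal G(r)>-\alpha r_b$ for all $r>0$. Solving this condition for $T$ gives:

**Result 2.** *A soliton of mass $m=-\alpha r_b$ has lower free energy than all radial black holes if and only if $T<T_{HP}$, where*

$$T_{HP}=\frac d{4\pi}\,\min_{r>0}\left[r+\frac\kappa r-\frac{\alpha(r-r_b)}{r^d}\right].\tag{18}$$

At $\Phi=0$, the bracket multiplied by $r^d$ is at least $m_0-m$. Thus $T_{HP}>0$ for every soliton of Result 1, at any density. At the crossing the entropy jumps from zero to a finite value. For $\kappa>0$ and $\alpha\to0$ at fixed $r_b$, (18) tends to the known charged Hawking–Page temperature $d\sqrt\kappa/2\pi$ [16].

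Now take five dimensions, $d=3$. The radial black holes have

$$4\pi T=4r+\frac{2\kappa}{r}-\frac{\alpha}{r^2}.$$

There are three branches exactly when $\kappa>0$ and $\alpha<4r_k^3$, where $r_k=\sqrt{\kappa/6}$. The small branch lies in $r<r_k$. On shell, $3\mathcal G=\kappa r^2-r^4-2\alpha r$. On the small branch this gives

$$-\frac{3\mathcal G}{\alpha}<2r-\frac{r^2(\kappa-r^2)}{4r_k^3}\le\frac34\,r_k .$$

The last step holds because the middle expression increases on $(0,r_k)$. Since $\kappa\le1$, every small black hole obeys

$$\mathcal G>-\frac{\alpha}{\sqrt{96}}.\tag{19}$$

Applying the same estimate at $\kappa=1$ and $T=0$ shows that $r_{\min}<1/\sqrt{96}$ throughout this range of densities.

Solitons with $r_b\ge1/\sqrt{96}$ therefore exist, and they lie below the entire small branch at every $T$ and $\Phi$. In the next section we turn this into a condition on the quark–antiquark distance.

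## 5 Quark–Antiquark Distance

The solutions of section 2.4 contain a distribution of distances. It depends on the profile and extends to arbitrarily close pairs. We now give all pairs the same angular distance $\theta\le\pi$.

### 5.1 Probe Strings

Screening of probe strings is well known [17], also on a sphere [18]. We need an exact expression for the threshold and a bound on it.

Let $w$ be either $w_*$ or the AdS function $w_{\rm AdS}=r\sqrt{1+r^2}$, for which $r_+=0$. Consider a curve in the metric $dr^2+w^2d\Omega^2$ that joins a pair and has closest approach $r_0>r_+$. Let $\ell$ be half its length inside a large radius $R$, minus $R$, in the limit $R\to\infty$. A radial string has $\ell=-r_+$.

With $L=w(r_0)$, the Cauchy–Schwarz inequality gives

$$\sqrt{dr^2+w^2d\Omega^2}\ \ge\ \sqrt{1-L^2/w^2}\;|dr|+L\,|d\Omega| .$$

Integrating along the curve,

$$\ell\ \ge\ f(r_0)\equiv\tfrac12\theta\,w(r_0)-r_0-J(r_0),\qquad J(r_0)=\int_{r_0}^\infty\left(1-\sqrt{1-\frac{w(r_0)^2}{w^2}}\right)dr.\tag{20}$$

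For $\rho\ge r_+$, define

$$\vartheta(\rho)=\sup_{r_0>r_+}\frac{2\,[\,r_0-\rho+J(r_0)\,]}{w(r_0)}.\tag{21}$$

This function has two properties.

- **(a)** If $\theta\ge\vartheta(\rho)$, every such curve has $\ell\ge-\rho$.
- **(b)** If $\theta<\vartheta(\rho)$, there is a geodesic that sweeps the angle $\theta$ and has $\ell<-\rho$.

Property (a) follows from (20). In case (b), $f<-\rho$ somewhere. Moreover $f\to-r_+$ as $r_0\to r_+$, and $f\to\infty$ as $r_0\to\infty$. So $f$ has an interior minimum. Differentiating gives $f'=\frac12w'(r_0)(\theta-\theta_g)$, where

$$\theta_g=2\int_{r_0}^\infty\frac{L\,dr}{w\sqrt{w^2-L^2}}$$

is the angle swept by the geodesic turning at $r_0$. At the minimum $\theta_g=\theta$, and this geodesic saturates (20). This proves (b).

The screening angle of a radial black hole is therefore $\theta_s=\vartheta_*(r_+)$. To bound it, insert $U_*=r^{d-3}w^2$ in $U_*''=B'$:

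$$2ww''+2w'^2+4(d-3)\,w'\sqrt V+(d-3)(d-4)\,V=r^{3-d}B'.\tag{22}$$

The right side is at least $(d-1)(d-2)\lambda^2$, where

$$\lambda^2=1+\frac{d(d+1)}{(d-1)(d-2)}\,r_+^2 .$$

By (7), $\sqrt V\le w'$. Hence $2ww''\ge(d-1)(d-2)(\lambda^2-w'^2)$, so $w'$ increases wherever it is below $\lambda$.

At a nonextremal horizon $w'$ is infinite. At an extremal horizon, (22) gives $w'\ge\lambda$. It follows that $w'\ge\lambda$ everywhere outside the horizon.

Changing the integration variable to $w$ now gives $r_0-r_+\le w(r_0)/\lambda$ and $J\le(\frac\pi2-1)\,w(r_0)/\lambda$. Therefore

$$\theta_s\le\frac\pi\lambda<\pi.\tag{23}$$

In five dimensions this reads $\theta_s\le\pi/\sqrt{1+6r_+^2}$. Every radial black hole, including the small one, screens sufficiently distant pairs.

The confining wall reported in [9] would need a stationary point of $w_*$ outside the horizon [19], and (7) excludes one. This agrees with the numerical finding of [7] for the neutral case.

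### 5.2 Backreacted Strings at a Prescribed Distance

Let all bound strings be rotated copies of one symmetric curve. Parametrise half of it by its length $\tau$ in the metric $dr^2+w^2d\Omega^2$, measured from the turning point. Then $\dot r=\cos\chi$, and the first equation in (5) integrates to $U=U_c-b\tau$. The backreacted $w$ is thus a known function of two variables:

$$w(r,\tau)^2=r^{3-d}\,[\,U_c(r)-b\tau\,].\tag{24}$$

The mass is given by (10) with $r_b=\lim_{\tau\to\infty}(r-\tau)$. The swept angle is

$$\theta[r]=2\int_0^\infty\frac{\sqrt{1-\dot r^2}}{w(r,\tau)}\,d\tau.\tag{25}$$

This is twice the proper time in the auxiliary Lorentzian metric $(d\tau^2-dr^2)/w^2$. We obtain solutions by maximising it, adapting the standard existence argument for maximal causal curves [20].

Fix $r_b>r_{\min}$ for a soliton core, or $r_b>r_+$ for a black hole core. Let $\Theta(r_b)$ be the supremum of (25) over Lipschitz functions with

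$$|\dot r|\le1,\qquad r(\tau)\ge\tau+r_b .$$

In this wedge $U_c-b\tau$ is at least the positive function $U$ of (15). Hence $w\ge cr^2$ for some $c>0$. Also, $\partial_r\ln w$ is positive and bounded there.

**The supremum is attained.** An admissible function obeys $r\ge\max(\tau,\,r(0)-\tau)$, so $\theta[r]\le8/(c\,r(0))$. Since $\Theta>0$, a maximising sequence has bounded $r(0)$. A subsequence then converges locally uniformly, and its derivatives converge weakly.

The integrand is concave in $\dot r$, so its integral over a finite interval is upper semicontinuous. The tail beyond $\tau_1$ is at most $2/(c\tau_1)$, uniformly along the sequence. The limit is therefore a maximiser.

**Dependence on $r_b$.** Shifting $r(\tau)$ by a constant identifies the admissible classes for different $r_b$. An inward shift by a small $\delta$ strictly increases (25), by a factor $1+O(\delta)$. So $\Theta$ is continuous and strictly decreasing, and a maximiser has $r-\tau\to r_b$.

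The wedges shrink as $r_b$ grows, so the same $c$ can be used for all larger $r_b$. The bound above then gives $\Theta\to0$ as $r_b\to\infty$.

**The maximiser solves the field equations.** A causal curve between two points of the wedge stays in the wedge. The maximiser therefore maximises proper time between any two of its points. Such a curve is a smooth geodesic [20], and ours is timelike because its length is positive.

In particular it never touches the line $r=\tau+r_b$. Its starting point can then be varied freely, which gives $\dot r(0)=0$. The geodesic equations are

$$\frac{d}{d\tau}\,\frac{\cot\chi}{w}=\frac{\sin\chi\;\partial_rw}{w^2},\qquad \frac d{d\tau}\,\ln\frac1{w\sin\chi}=\frac{b\sin^2\chi}{2U}.\tag{26}$$

The first equation shows that $\dot r>0$ for $\tau>0$. Thus $U=U_c-b\tau$ is a function of $r$, and it satisfies the first equation in (5) with $\sigma=\alpha-b+b/\cos\chi$.

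The right side of the second equation is integrable. We may therefore define $h=L/(w\sin\chi)$ and choose $L$ so that $h(\infty)=1$. We continue $h$ as a constant into the core.

This definition is the string equation (3). The second equation in (26) becomes

$$2U\,\frac{h'}{h}=b\left(\frac1{\cos\chi}-\cos\chi\right)=\sigma-P,$$

which is the remaining equation in (5).

All bound strings turn at the same radius $r_0=r(0)$. The energy density, and with it the curvature, has an integrable singularity $(r-r_0)^{-1/2}$ there. The functions $U$, $h$ and $x'$ are continuous, so there is no surface layer.

For a soliton core, (24) gives $w\le w_{\rm AdS}$. Using the AdS geodesics of property (b) as trial functions, we obtain

$$\Theta(r_b)\ge\vartheta_{\rm AdS}(r_b).\tag{27}$$

**Result 3.** *For every $a>0$, put $\theta_c=\lim_{r_b\downarrow r_{\min}}\Theta(r_b)>0$. For each distance $\theta<\theta_c$ there is a soliton with all pairs at distance $\theta$, and with $m=-\alpha r_b<m_0$. If $\theta<\vartheta_{\rm AdS}(\rho)$ for some $\rho>r_{\min}$, then $\theta<\theta_c$ and $r_b>\rho$.*

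Result 2 applies to these solitons unchanged. Two consequences follow.

First, choose $r_0=\sqrt\rho$ in (21) for AdS. As $\rho\to0$ we have $J/r_0\to\frac\pi2-1$, so the quotient tends to $\pi$. Since $r_{\min}\to0$ with $a$, every distance $\theta<\pi$ admits a soliton at low enough density.

Second, the inequality $1-\sqrt{1-y}\ge y/2$ gives, with $w_0=w_{\rm AdS}(r_0)$,

$$\vartheta_{\rm AdS}(\rho)\ \ge\ \frac{2(r_0-\rho)}{w_0}+w_0\left(\frac1{r_0}-{\rm arccot}\,r_0\right).$$

For $r_0=\frac12$ and $\rho=1/\sqrt{96}$, the two terms exceed $1.42$ and $0.49$. Combining this with (19):

*In five dimensions, if $\theta\le1.9$, a soliton has lower free energy than the small black hole of [9]. This holds at every density, potential and temperature for which that black hole exists.*

## 6 Cardy–Verlinde Formula for Dual Gauge Theory

On a boundary sphere of unit radius, the Casimir, electric and string energies of [9] are

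$$E_c=\frac{d\,\omega}{8\pi G}\,r_+^{d-1},\qquad E_Q=\frac{d\,\omega}{16\pi G}\,\frac{q^2}{r_+^{d-1}},\qquad E_a=-a\,\omega\,r_+ .$$

We regard them as functions of $S$, $Q$ and $a$. Substituting (16) shows that

$$S\ \le\ \frac{2\pi}{d}\sqrt{E_c\,\big[\,2(M-E_Q-E_a)-E_c\,\big]}\tag{28}$$

is equivalent to $m\ge m_*$, where $m_*$ is the mass of the radial black hole with the same $r_+$ and $q$. Equality in (28) is the formula of [9].

We ask when (28) holds for general states. Fix the values $r_+$ and $q$ of a radial black hole. By a *state* we mean a spherically symmetric spacelike slice of a spherically symmetric solution, possibly time dependent, with these properties.

- The slice runs from a sphere $r=r_+$, where $V\equiv|\nabla r|^2$ vanishes, to infinity. Outside that sphere $V$ is continuous and positive. The mass is finite and the charge parameter is $q$.
- Each string that starts on the boundary either reaches $r_+$ or joins a pair. Its shape and velocity are arbitrary. The closest approach $r_0$ has a finite mean over the strings.
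- Any additional matter is neutral and obeys the dominant energy condition.

The entropy of a state is defined by the area of its inner sphere.

### 6.1 The Inequality above the Screening Angle

Let $K$ be the Kodama vector. It is tangent to the time–radius plane, orthogonal to $\nabla r$, and has $K^2=-V$. The Einstein equations give the Misner–Sharp relation [21]

$$U(R)-U(r_1)=\int_{r_1}^RB\,dr-\frac{16\pi G}{d\,\omega}\,E_K .\tag{29}$$

Here $E_K$ is the flux of $T_{\mu\nu}K^\nu$ through the shell $r_1<r<R$, with the Maxwell field excluded. Additional matter contributes a nonnegative amount to it.

Consider a string element of proper length $ds$ and unit tangent $e$. Let $u$ be the unit timelike worldsheet vector orthogonal to $e$. The element contributes $\mathcal T|K\cdot u|\,ds$ to $E_K$.

The part of $K$ orthogonal to $e$ has squared norm $-V-(K\cdot e)^2$. The reverse Cauchy–Schwarz inequality therefore gives

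$$(K\cdot u)^2\ \ge\ V+(K\cdot e)^2=(e\cdot\nabla r)^2+V\,e_\Omega^2 ,$$

where $e_\Omega$ is the angular part of $e$. Whatever its motion, the element contributes at least $\mathcal T\sqrt{dr^2+w^2d\Omega^2}$.

Put $D=U-U_*$, so that $D(r_+)=0$ and $D(\infty)=m_*-m$. Let $\ell(r_1,R)$ be the length per endpoint of a string inside the shell, in the metric $dr^2+w^2d\Omega^2$. Then (29) implies

$$D(R)-D(r_1)\ \le\ \alpha\,\big\langle R-r_1-\ell(r_1,R)\big\rangle ,\tag{30}$$

where the average is over the endpoints.

Suppose that $\theta\ge\theta_s$ and that $m<m_*$. Take $r_1\ge r_+$ to be the last zero of $D$. Then $w\ge w_*$ for all $r\ge r_1$. There are two kinds of strings.

- A string that reaches $r_1$ has $\ell(r_1,R)\ge R-r_1$. Its term in (30) is nonpositive.
- A string that stays outside $r_1$ is at least as long as the same curve measured with $w_*$. By property (a), its term has a limit at most $r_+-r_1\le0$ as $R\to\infty$. At finite $R$ its term is at most $r_0-r_1$, which has finite mean.

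Fatou's lemma now gives $D(\infty)\le0$, a contradiction. Hence $m\ge m_*$. The same proof applies when the distances differ from pair to pair, provided that all are at least $\theta_s$.

### 6.2 Failure below the Screening Angle

Let $\theta<\theta_s$, and choose $\theta'\in(\theta,\theta_s)$. Property (b) gives a probe geodesic $r(\tau)$ that sweeps the angle $\theta'$ and has $\ell=-\rho<-r_+$. Along it, $r-\tau$ decreases from $r_0$ to $\rho$. It is therefore admissible in section 5.2 with $r_b=\rho$.

For the black hole core, (24) reads

$$w^2=w_*^2+b\,r^{3-d}\,(r-r_+-\tau).$$

Along the geodesic, $w/w_*\to1$ uniformly as $b\to0$. So $\Theta(\rho)>\theta$ for small $b>0$. Since $\Theta$ decreases continuously to zero, there is an $r_b>\rho$ with $\Theta(r_b)=\theta$.

The corresponding static black hole has the prescribed $r_+$, $q$ and $\theta$. By (10), its mass is $m_*-b(r_b-r_+)<m_*$. We conclude:

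**Result 4.** *For pairs at distance $\theta$, the inequality (28) holds for all states with given $r_+$ and $q$ if and only if $\theta\ge\theta_s$. The radial black hole saturates it. For $\theta<\theta_s$ it is violated by a static black hole with a partly bound cloud.*

The threshold computed from a single probe is therefore exact at any density. By (23), the inequality always holds for antipodal pairs. At any fixed distance it holds for sufficiently large black holes.

For the bound solutions, (10) shows that equality in (28) is restored by the replacement

$$E_a\ \to\ -a\,\omega\left[\Big(1-\frac b\alpha\Big)r_++\frac b\alpha\,r_b\right].$$

For a soliton this term is the entire mass. This supports the suggestion in [9] that the string term is a binding energy.

## 7 Summary and Discussion

The absence of a horizonless state in the string cloud model comes from the restriction to radial strings. Once strings may join pairs, the same action at the same density has solitons for every mass below the extremal one. They have lower free energy than the radial black holes below the temperature (18). In five dimensions they displace the whole small branch when the pair distance is at most $1.9$ radians. The Cardy–Verlinde formula becomes a sharp entropy inequality, valid exactly when the black hole screens the pairs.

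These results have three limitations.

- They assume spherical symmetry and a fixed pairing. If pairs could be reassigned, the energy would have no lower bound, since $r_b$ can be arbitrarily large.
- Equation (18) is the crossing point of a soliton and the radial black holes. It proves that no radial black hole is the equilibrium state below that temperature. We have not excluded that a partly bound black hole, or another soliton, lies lower still.
- We have not studied the dynamical stability of the new solutions.
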